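\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill\rule{4pt}{9pt}\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{Standardness of two-cardinal models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $T$ be a countable first order theory which interprets arithmetic
and has a distinguished unary predicate $D$. A model $M$ of $T$ is a
$(\kappa,\mu)$-model if $|M|=\kappa$ and $|D^M|=\mu$. Let us say that
$T$ {\it defines the standard part in type $(\kappa,\mu)$} if $T$ has
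$(\kappa,\mu)$-models and none of them has a nonstandard natural number.
No theory does this in type $(\aleph_1,\aleph_0)$. Indeed, writing
$Q_\alpha$ for the quantifier ``there are at least $\aleph_\alpha$ many'',
the logic $L(Q_1)$ is countably compact and recursively axiomatizable,
by the work of Fuhrken, Vaught and Keisler (see [8]).

Under the continuum hypothesis (CH) the same is true one cardinal higher,
by Chang's theorem [3]. For example, consider the structure
$(H(\omega_2),\in)$ of all sets hereditarily of cardinality at most
$\aleph_1$, and take a nonprincipal ultrapower of it over $\omega$.
Under CH, the $\omega_1$ of the ultrapower still has $\aleph_1$ elements,
and there are still $\aleph_2$ ordinals. But there are nonstandard
natural numbers.

Without CH much less is known. Mitchell [10] showed that the transfer
from $(\aleph_1,\aleph_0)$ to $(\aleph_2,\aleph_1)$ can fail. The survey
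[11] records the problem of whether some $L(Q_\alpha)$ with $\alpha>0$
can fail to be axiomatizable. The closest published result on compactness
that we know is Shelah's [12]. He constructs forcing extensions in which
the pair $(\aleph_n,\aleph_0)$ is not $\aleph_0$-compact, for $n=4$ and
$n=2$.

Shelah and Tsuboi [13] constructed a model of Peano arithmetic ($PA$)
whose standard part is implicitly definable. Their proof uses an
absoluteness theorem resting on the completeness theorem for $L(Q_1)$.
In this paper we ask whether, at $\aleph_2$, cardinalities alone can
determine the standard part, in all models at once. We shall show that
under Martin's Maximum (MM) they determine the whole of $H(\omega_2)$:
{\it if the $\omega_1$ of a model of ZFC has at most $\aleph_1$ elements
and its $\omega_2$ has more, then its $H(\omega_2)$ is isomorphic to the
true one.}

For transitive inner models this is a theorem of Veli\v ckovi\'c [14].
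Here the model is an arbitrary first order structure, and the
well-foundedness is part of the conclusion. This is what makes the
theorem applicable to $L(Q_2)$. The game and the coding by three sets in
Claims F and G adapt arguments of Gitik [6] and Veli\v ckovi\'c [14]
(see also [4]). The idea behind Claim D comes from the construction of
least functions modulo ultrafilters by Benda, Ketonen and Kanamori
(see [7]).

In \S 2, the main section, we prove this theorem from three consequences
of MM. In \S 3 we deduce that, under MM, one sentence of $L(Q_2)$
characterizes $H(\omega_2)$ up to isomorphism. So MM implies that
$L(Q_2)$ is neither countably compact nor axiomatizable, and we find the
exact complexity of its decision problem. We also obtain one existential
second order formula which defines the standard part in every
$\aleph_2$-like model of $PA$.

A linear order is $\aleph_2$-like if it has cardinality $\aleph_2$ and
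each element has at most $\aleph_1$ predecessors. If $M$ is a model of
set theory, we identify $x\in M$ with $\{y\in M: M\models y\in x\}$, and
call such sets {\it internal}. An internal set is {\it $M$-finite}
({\it $M$-countable}) if it is finite (at most countable) in the sense of
$M$. Otherwise cardinalities and cofinalities are the true ones. The
image of a set $A$ under a function $e$ is denoted by $e[A]$.

\section{Standardness result}

Our goal in this section is the following.

\begin{theorem}\label{zfc}
Assume MM. Let $W$ be a model of ZFC, not assumed to be well-founded,
with $|\omega_1^W|\leq\aleph_1<|\omega_2^W|$. Then
$(H(\omega_2)^W,\in^W)$ is isomorphic to $(H(\omega_2),\in)$.
\end{theorem}

It will be a special case of Theorem \ref{main}, which has weaker
hypotheses on both the universe and the model. We first describe these.

\begin{definition}\rm
\begin{enumerate}
\item The {\it strong Chang conjecture} (SCC) is the following statement.
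Let $\theta$ be a sufficiently large regular cardinal and $\Delta$ a
well-ordering of $H(\theta)$. Then for every countable
$Z\prec(H(\theta),\in,\Delta)$ there is a countable
$Z'\prec(H(\theta),\in,\Delta)$ such that $Z\subseteq Z'$,
$Z'\cap\omega_1=Z\cap\omega_1$ and
$\sup(Z'\cap\omega_2)>\sup(Z\cap\omega_2)$.
\item A {\it weak Kurepa tree} is a tree of height $\omega_1$ and
cardinality $\aleph_1$ with at least $\aleph_2$ cofinal branches.
\end{enumerate}
\end{definition}

\begin{remark}\label{facts}\rm
We use the following known facts.
\begin{enumerate}
\item MM implies SCC. (See [5], and \S 3 of [4] for a proof.)
\item MM implies the proper forcing axiom, hence Martin's axiom
${\rm MA}_{\aleph_1}$ and the nonexistence of weak Kurepa trees [1].
\item Assume ${\rm MA}_{\aleph_1}$, and let $A_\xi$ $(\xi<\omega_1)$ be
almost disjoint infinite subsets of $\omega$. Then every subset of
$\omega_1$ has the form $\{\xi: s\cap A_\xi\text{ is infinite}\}$ for
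some $s\subseteq\omega$ [9].
\end{enumerate}
\end{remark}

Let $T^*$ be the set of sentences in the language $\{\in,\lhd\}$ which,
provably in ZFC, hold in $(H(\omega_2),\in,\lhd)$ for every well-ordering
$\lhd$ of $H(\omega_2)$. For a model $M$ of $T^*$ we put
$$
N=\omega^M,\qquad U=\omega_1^M,\qquad
O=\{a\in M: M\models\text{$a$ is an ordinal}\}.
$$

\begin{theorem}\label{main}
Assume SCC. Let $M$ be a model of $T^*$ with $|O|\geq\aleph_2$, and
suppose that one of the following holds:
\begin{description}
\item{(a)} $N$ is countable;
\item{(b)} $|U|\leq\aleph_1$, and there is no weak Kurepa tree.
\end{description}
Then $M$ is well-founded. Its transitive collapse has height $\omega_2$,
computes $\omega_1$ correctly and contains every subset of $\omega$.
If ${\rm MA}_{\aleph_1}$ also holds, the collapse is $H(\omega_2)$.
\end{theorem}

Theorem \ref{zfc} follows by Remark \ref{facts}, taking for $M$ the
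structure $H(\omega_2)^W$ with any well-ordering of it in the sense of
$W$.

The proof of Theorem \ref{main} is divided into claims. Its plan is to
show that every subset of $\omega$ is coded in $M$. This leaves no room
for a nonstandard natural number, because $N$ is too small. The main
difficulty is that in case (b) an $M$-finite set may be uncountable.

We fix $M$ as in the theorem. In case (a) each element of $U$ has
countably many predecessors, so $|U|\leq\aleph_1$ in both cases. Each
element of $O$ has at most $|U|$ predecessors. It follows that
$|U|=\aleph_1$ and that $O$ is $\aleph_2$-like.

Working in $M$, let $e_0=\emptyset$, and for $0<b\in O$ let $e_b$ be the
$\lhd$-least function from $U$ onto $b$. Define $f_b:U\to U$ by
recursion in $M$:
$$
f_b(\gamma)=\sup\{f_a(\gamma)+1: a\in e_b[\gamma]\}.
$$
The maps $b\mapsto e_b$ and $b\mapsto f_b$ are definable in $M$, and
\begin{equation}\label{increase}
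a\in e_b[\gamma]\quad\text{implies}\quad f_a(\gamma)<f_b(\gamma).
\end{equation}
In particular the functions $f_b$ are pairwise distinct.

\begin{claim}
$\cf(N)=\omega$ and $\cf(U)=\omega_1$. In case (b) there are a definable
injection $a\mapsto r_a$ from $O$ into $(2^\omega)^M$ and a set
$X\subseteq O$ of cardinality $\aleph_2$ such that
$\{r_a\rest n:a\in X\}$ is countable for each $n\in N$.
\end{claim}

\proof
Case (a) is clear, so assume (b). Let $I$ be $N$ or $U$. Suppose that
$g_a$ $(a\in O)$ is a definable family of distinct internal functions
with domain $I$, and that there are at most $\aleph_1$ restrictions
$g_a\rest i$ $(a\in O,\ i\in I)$. We draw three conclusions.

First, $\cf(I)=\omega$. Otherwise $\cf(I)=\omega_1$, and the restrictions
of the $g_a$ to the terms of an increasing cofinal $\omega_1$-sequence
form a weak Kurepa tree.

Second, there is $X\subseteq O$ of cardinality $\aleph_2$ such that
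$\{g_a\rest i:a\in X\}$ is countable for each $i\in I$. To see this, let
$\langle i_k:k<\omega\rangle$ be cofinal in $I$, and index the
restrictions by countable ordinals. For each $a$, the indices of the
$g_a\rest i_k$ $(k<\omega)$ have a countable bound. Take for $X$ a set of
$\aleph_2$ elements with the same bound.

Third, $\cf(U)=\omega_1$. For this we note that each $M$-countable
$z\subseteq O$ meets $X$ in a countable set. If $I=U$, or if $z$ is
$M$-finite, then $a\mapsto g_a\rest i$ is injective on $z$ for some
$i\in I$, so $z\cap X$ is countable. If $I=N$, then $z$ is a countable
union of $M$-finite sets, because $\cf(N)=\omega$. Now choose $b\in O$
with $X\cap b$ uncountable. If $\cf(U)$ were $\omega$, then $b$ would be
a countable union of $M$-countable sets $e_b[\xi]$, a contradiction.

For $I=U$ the first and third conclusions are incompatible, so there is
no such family. If $M$ satisfied CH, then the $f_a$ would be one, since
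$M$ would have a function from $U$ onto its countable sequences of
countable ordinals. Hence CH fails in $M$. So we can define $r_a$ in $M$
as the $\lhd$-least member of $2^\omega$ different from all $r_{a'}$ with
$a'<a$. The restrictions $r_a\rest n$ are coded by elements of $N$.
The three conclusions for this family give the claim.
\qed

In case (a) we put $X=O$. In both cases, by Claim A, every $M$-countable
set is the union of an increasing $\omega$-sequence of $M$-finite sets.
Fix increasing cofinal sequences $\langle u_i:i<\omega_1\rangle$ in $U$
and $\langle o_\eta:\eta<\omega_2\rangle$ in $O$. Fix also $\theta$ and
$\Delta$ as in SCC, with $M\in H(\theta)$.

\begin{definition}\rm
A {\it submodel} is a set $Z\prec(H(\theta),\in,\Delta)$ which contains
$M$, $X$ and the two sequences above as elements, and for which
$Z\cap\omega_1$ is countable. It is {\it long} if $Z\cap\omega_2$ is
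uncountable. We put
\begin{align*}
U_Z&=\{\xi\in U:\xi<\xi'\text{ for some }\xi'\in Z\cap U\},\\
h(Z)&=\bigcup\{z\in Z\cap M: z\text{ is an $M$-countable subset of }O\}.
\end{align*}
\end{definition}

The elements $u_i$ with $i\in Z\cap\omega_1$ are cofinal in $U_Z$. So
$U_Z$ is a proper initial segment of $U$ without a last element, and it
depends only on $Z\cap\omega_1$. The set $Z\cap O$ is a cofinal subset of
$h(Z)$.

Let $Y$ be long. For $\beta\in Y\cap\omega_2$ the set $Y\cap\beta$ is
countable, so $Y\cap\omega_2$ has order type $\omega_1$. Hence $Y\cap O$
has cofinality $\omega_1$, and $Y\cap X$ is uncountable. By applying SCC
$\omega_1$ times, taking unions at limit stages, we see that every
countable submodel $Z$ is included in a long submodel $Y$ with
$U_Y=U_Z$.

\begin{claim}
Let $Z$ be a submodel.
\begin{enumerate}
\item If $a\in h(Z)$, then $h(Z)\cap a=e_a[U_Z]$.
\item If $a\in h(Z)$, then $f_a[U_Z]\subseteq U_Z$.
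\item If $\gamma\in U\setminus U_Z$, then $a\mapsto f_a(\gamma)$ is
strictly increasing on $h(Z)$.
\end{enumerate}
\end{claim}

\proof
Let $z\in Z$ be an $M$-countable subset of $O$ containing $a$. For
$\xi\in Z\cap U$, the $M$-countable set $\bigcup_{a'\in z}e_{a'}[\xi]$
belongs to $Z$. So $e_a[U_Z]\subseteq h(Z)\cap a$. Similarly
$\sup\{f_{a'}(\gamma)+1:a'\in z,\ \gamma<\xi\}$ belongs to $Z\cap U$,
which gives 2.

Conversely, let $x\in h(Z)\cap a$. We may assume that $x\in z$. There is
$\xi\in U$ such that $z\cap a'\subseteq e_{a'}[\xi]$ for all $a'\in z$,
and by elementarity we can take $\xi\in Z$. Thus $x\in e_a[U_Z]$. This
proves 1. Now 3 follows from 1 and (\ref{increase}), since
$U_Z\subseteq\gamma$.
\qed

The next claim allows us to count values below an $M$-countable ordinal,
although this ordinal may have uncountably many predecessors.

\begin{claim}
Let $Y$ be a long submodel and $\gamma_0\in U$. There are only countably
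many $a\in X\cap Y$ such that $f_a(\gamma)<\gamma_0$ for some
$\gamma\in U\setminus U_Y$ with $\gamma<\gamma_0$.
\end{claim}

\proof
Suppose not. Write $\gamma_0$ as the union of an increasing
$\omega$-sequence of $M$-finite sets. We obtain an $M$-finite
$F\subseteq\gamma_0$ and an uncountable $A\subseteq X\cap Y$ such that
each $a\in A$ has some $\gamma\in F\setminus U_Y$ with
$f_a(\gamma)\in F$. For $a\in O$ put
$$
t(a)=f_a\cap(F\times F).
$$
The function $t$ is definable in $M$ and has an $M$-finite range. By
Claim B(3),
\begin{equation}\label{isolated}
t(a)\neq t(a')\quad\text{whenever } a\in A \text{ and }
a'\in h(Y)\setminus\{a\}.
\end{equation}
In case (a) the range of $t$ is countable, and we already have a
contradiction.

Assume (b). For $0<b\in Y\cap O$, define in $M$
$$
G_b=\{e_b(\xi):\xi\in U\text{ and }
t(e_b(\xi'))\neq t(e_b(\xi))\text{ for all }\xi'<\xi\}.
$$
This set has at most one element for each value of $t$, so it is
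$M$-finite. We show that $A\cap b\subseteq G_b$. Given $a\in A\cap b$,
let $\xi$ be least in $M$ with $e_b(\xi)=a$. By Claim B(1) we have
$\xi\in U_Y$, and $e_b(\xi')\in h(Y)\setminus\{a\}$ for all $\xi'<\xi$.
So $a\in G_b$ by (\ref{isolated}).

Since $G_b$ is $M$-finite, there is $n_b\in N$ such that
$a\mapsto r_a\rest n_b$ is injective on $G_b$. We choose $n_b$ from a
fixed countable cofinal subset of $N$. As $Y\cap O$ has cofinality
$\omega_1$, there is $n$ with $n_b=n$ for cofinally many $b\in Y\cap O$.
Then $a\mapsto r_a\rest n$ is injective on the uncountable set
$A\subseteq X$. This contradicts Claim A.
\qed

\begin{claim}
\begin{enumerate}
\item If $Z$ is a countable or long submodel, then $U\setminus U_Z$ has a
least element. Hence $U_Z$ is internal, and so is $h(Z)\cap b$ for each
$b\in h(Z)$.
\item If $Z$ is a countable submodel, then $h(Z)$ is an initial segment
of an internal subset of $O$.
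\end{enumerate}
\end{claim}

\proof
1. It suffices to find the least element for a long submodel $Y$.
Suppose that there is none, and fix $\gamma_0\in U\setminus U_Y$. Let
$a\in X\cap Y$. In $M$, take the least $\gamma'\leq\gamma_0$ such that
$\gamma'=\gamma_0$ or $f_a(\gamma')\geq\gamma_0$. By Claim B(2),
$\gamma'\notin U_Y$. So there is $\gamma<\gamma'$ outside $U_Y$, and it
satisfies $\gamma<\gamma_0$ and $f_a(\gamma)<\gamma_0$. As $a$ was
arbitrary, this contradicts Claim C. The second assertion follows by
Claim B(1).

2. Take a long $Y\supseteq Z$ with $U_Y=U_Z$, and $b\in Y\cap O$ above
the countable set $Z\cap O$. The set $h(Y)\cap b$ is internal. For
$a\in Z\cap O$ we have
$$
h(Y)\cap a=e_a[U_Y]=e_a[U_Z]=h(Z)\cap a.
$$
So $h(Z)$ is an initial segment of $h(Y)\cap b$.
\qed

We now need a large supply of sets $h(Z)$. To produce gaps in them, we
use the following claim.

\begin{claim}
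Let $Y$ be a long submodel, and let $J$ be the initial segment of $O$
generated by $Y\cap O$. For every $M$-countable $z\subseteq O$, the set
$z\cap J$ is bounded in $J$.
\end{claim}

\proof
Since $\cf(J)=\omega_1$, we may assume that $z$ is $M$-finite. Suppose
that $z\cap J$ is cofinal in $J$. Let $d=\min(U\setminus U_Y)$. For
$x\in J$ put
$$
\pi(x)=\sup\{f_a(d):a\in h(Y)\cap x\},
$$
the supremum being taken in $M$. If $x\leq b\in Y\cap O$, then
$h(Y)\cap x=e_b[d]\cap x$. So $\pi$ is a well-defined nondecreasing
function from $J$ to $U$, and $\pi\rest b$ is internal for each
$b\in Y\cap O$.

By Claim C, for each $\gamma_0\in U$ above $d$ there is $a\in X\cap Y$
with $f_a(d)\geq\gamma_0$. Hence the range of $\pi$ is cofinal in $U$,
and so is $S=\pi[z\cap J]$. Given $\gamma\in U$, choose $b\in Y\cap O$
with $\pi(b)\geq\gamma$. Then $S\cap\gamma=\pi[z\cap b]\cap\gamma$. Thus
$S\cap\gamma$ is $M$-finite for every $\gamma\in U$.

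Now take a countable submodel $Z$ with $S\in Z$. By Claim D the set
$S\cap U_Z$ is $M$-finite. By elementarity it is cofinal in $U_Z$, so it
is nonempty and has no last element. This is a contradiction.
\qed

For $x\in O$ let $\rk(x)$ be the least $\eta<\omega_2$ with
$x\leq o_\eta$. The function $\rk$ is nondecreasing. For a submodel $Z$
put $R(Z)=\rk[h(Z)]$. Then
$$
Z\cap\omega_2\subseteq R(Z)\subseteq\sup(Z\cap\omega_2).
$$
Let us call $\alpha<\omega_2$ {\it good} if $\cf(\alpha)=\omega_1$ and
$R(Z)\cap\alpha$ is bounded in $\alpha$ for every countable submodel $Z$.

If $Y$ is long, then $\alpha=\sup(Y\cap\omega_2)$ is good. Indeed the
segment $J$ of Claim E is $\{x:\rk(x)<\alpha\}$, and for countable $Z$
the set $h(Z)$ is a countable union of $M$-countable sets. We can choose
$Y$ to contain any given closed unbounded subset of $\omega_2$ as an
element. So every such set contains a good ordinal.

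\begin{claim}
There are ordinals $\lambda_0<\lambda_1<\cdots<\omega_2$ such that for
every infinite $A\subseteq\omega$ some countable submodel $Z$ satisfies
$$
A=\{n<\omega: R(Z)\cap[\lambda_n,\lambda_{n+1})\neq\emptyset\}.
$$
\end{claim}

\proof
For a finite or countable sequence $\bar\alpha$ from $\omega_2$, let
$Z(\bar\alpha)$ be the smallest submodel containing its terms. This is a
Skolem hull, so it is countable. Consider the following game. Player II
begins with an ordinal $\beta_{-1}<\omega_2$. In round $n<\omega$, player
I plays $\eta_n<\omega_2$, and II answers with $\alpha_n,\beta_n$ such
that $\eta_n\leq\alpha_n<\beta_n<\omega_2$. Player II wins if for all $n$
\begin{equation}\label{win}
R(Z(\alpha_0,\dots,\alpha_n))\subseteq
[0,\beta_{-1})\cup\bigcup_{i\leq n}[\alpha_i,\beta_i).
\end{equation}
The game is closed for II, so it is determined by the Gale--Stewart
theorem.

Let $\tau$ be a strategy for I, viewed as a function of the moves of II.
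There is a closed unbounded set of $\alpha<\omega_2$ which are closed
under $\tau$ and satisfy $R(Z(\bar\alpha))\subseteq\alpha$ for all finite
$\bar\alpha$ from $\alpha$. Choose good ordinals
$\alpha_0<\alpha_1<\cdots$ in this set, and put
$Z=Z(\alpha_0,\alpha_1,\dots)$. For each $n$ choose
$\beta_{n-1}<\alpha_n$ with $R(Z)\cap\alpha_n\subseteq\beta_{n-1}$. Since
$\alpha_n\in R(Z)$, we have $\alpha_n<\beta_n$.

Let II play these ordinals against $\tau$. The moves of II before round
$n$ are below $\alpha_n$, so $\eta_n<\alpha_n$ and the play is legal.
Also $R(Z(\alpha_0,\dots,\alpha_n))\subseteq R(Z)\cap\alpha_{n+1}$, which
gives (\ref{win}). Thus $\tau$ is not winning, and II has a winning
strategy $\rho$.

Choose $\lambda_0<\lambda_1<\cdots<\omega_2$ above the first move of
$\rho$ and closed under $\rho$. Given $A$, let I play the ordinals
$\lambda_n$ $(n\in A)$ in increasing order. The answer $\alpha,\beta$ of
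$\rho$ to $\lambda_n$ satisfies
$\lambda_n\leq\alpha<\beta<\lambda_{n+1}$. Let $Z$ be the smallest
submodel containing all these $\alpha$. Then $R(Z)$ contains them, and it
is the union of the left hand sides of (\ref{win}). So $Z$ is as
required.
\qed

From now on we identify $\omega$ with the standard part of $N$.

\begin{claim}
Every $s\subseteq\omega$ is the intersection of $\omega$ with an internal
subset of $N$.
\end{claim}

\proof
Define $c:\omega\to\{0,1,2\}$ by letting $(c(3k),c(3k+1),c(3k+2))$ be
$(0,1,2)$ if $k\in s$, and $(0,2,1)$ otherwise. Then $c(n)\neq c(n+1)$
for all $n$. For $j<3$, let $Z_j$ be given by Claim F for the infinite
set $\{n:c(n)=j\}$. By Claim D(2), $h(Z_j)$ is an initial segment of an
internal set $B_j\subseteq O$.

Put $j_0=0$, and choose $x_0\in h(Z_0)$ with
$\lambda_0\leq\rk(x_0)<\lambda_1$. Define
$\langle(x_n,j_n):n\in N\rangle$ by recursion in $M$. The pair
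$(x_{n+1},j_{n+1})$ is the lexicographically least $(x,j)$ such that
\begin{equation}\label{next}
x>x_n,\qquad j\neq j_n,\qquad x\in B_j.
\end{equation}
If there is no such pair, we repeat $(x_n,j_n)$.

We show by external induction on standard $n$ that $j_n=c(n)$ and
$\lambda_n\leq\rk(x_n)<\lambda_{n+1}$. Assume this for $n$. There is a
pair satisfying (\ref{next}) with $\rk(x)<\lambda_{n+2}$, because
$R(Z_{c(n+1)})$ meets $[\lambda_{n+1},\lambda_{n+2})$. Hence the least
pair $(x,j)$ has $\lambda_n\leq\rk(x)<\lambda_{n+2}$. The initial segment
$h(Z_j)$ of $B_j$ has elements $y$ with $\rk(y)\geq\lambda_{n+2}$, so
$x\in h(Z_j)$. Since $j\neq c(n)$, the set $R(Z_j)$ is disjoint from
$[\lambda_n,\lambda_{n+1})$. Therefore
$\rk(x)\in[\lambda_{n+1},\lambda_{n+2})$, and this forces $j=c(n+1)$.

So the internal set $\{k\in N:j_{3k+1}=1\}$ meets $\omega$ in $s$.
\qed

\noindent{\it Proof of Theorem \ref{main}:}
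We have $|N|<2^{\aleph_0}$. This is clear in case (a). In case (b), CH
fails, since otherwise $2^{<\omega_1}$ would be a weak Kurepa tree. Now
suppose that $N$ has a nonstandard element $n^*$. Intersecting the sets
of Claim G with $n^*$, we get $2^{\aleph_0}$ distinct $M$-finite subsets
of $N$. These are coded by elements of $N$, a contradiction. Hence
$N=\omega$, and every subset of $\omega$ is internal. It follows that
every subset of an $M$-countable set is internal.

Suppose that $a_0>a_1>\cdots$ in $O$. Since $\cf(U)=\omega_1$, the set
$\{a_n:n\geq1\}$ is included in $e_{a_0}[\xi]$ for some $\xi\in U$. So it
is a nonempty internal set of ordinals without a least element, which is
impossible. Thus $O$ is well-ordered. By the rank function of $M$, the
relation $\in^M$ is well-founded, and we may assume that $M$ is
transitive. Then $O=\omega_2$, since $O$ is $\aleph_2$-like. Also
$U=\omega_1$, since $U$ is uncountable and its members are countable.
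Clearly $M\subseteq H(\omega_2)$.

Finally assume ${\rm MA}_{\aleph_1}$. The model $M$ contains an
$\omega_1$-sequence of almost disjoint infinite subsets of $\omega$. By
Remark \ref{facts}(3) it contains every subset of $\omega_1$. Each member
of $H(\omega_2)$ belongs to the transitive collapse of a well-founded
extensional relation coded by such a subset, and $M$ contains this
collapse. So $M=H(\omega_2)$.
\qed

\begin{remark}\label{finite}\rm
Each construction carried out inside $M$ above is given by a fixed
formula with parameters, independent of $M$. So the proof uses only
finitely many members of $T^*$. Let $\sigma_0$ be their conjunction.
Then Theorem \ref{main} holds for all models of $\sigma_0$.
\end{remark}

\section{Definability result}

We first remove the auxiliary well-ordering, and obtain a categorical
axiomatization in the language of set theory.

\begin{theorem}\label{categorical}
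Assume MM. There is a first order $\{\in\}$-sentence $\sigma$ such that
$(H(\omega_2),\in)$ is, up to isomorphism, the only model of $\sigma$
whose ordinals are $\aleph_2$-like. Consequently there is a sentence
$\sigma^*$ of $L(Q_2)$ whose only model is $(H(\omega_2),\in)$.
\end{theorem}

\proof
Caicedo and Veli\v ckovi\'c [2] proved that the bounded proper forcing
axiom, a consequence of MM, gives a well-ordering of the power set of
$\omega_1$ which is definable over $(H(\omega_2),\in)$ with a parameter.
By comparing least codes, we get a formula $\varphi(x,y,p)$ which
well-orders $H(\omega_2)$ for some value of $p$. Let $\sigma$ say that,
for some $p$, the sentence $\sigma_0$ holds when $x\lhd y$ is read as
$\varphi(x,y,p)$.

Then $H(\omega_2)\models\sigma$. Any model of $\sigma$ with
$\aleph_2$-like ordinals expands to a model of $\sigma_0$ satisfying (b)
of Theorem \ref{main}. So it is isomorphic to $H(\omega_2)$. For
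$\sigma^*$ take
$$
\sigma\ \wedge\ Q_2x\,(x\text{ is an ordinal})\ \wedge\
\neg Q_2x\,(x\in\omega_1).
$$
\qed

\begin{corollary}
Assume MM.
\begin{enumerate}
\item $L(Q_2)$ is not countably compact.
\item The set of satisfiable sentences of $L(Q_2)$ is many-one equivalent
to the set of existential second order sentences true in
$(H(\omega_2),\in)$.
\item The set of valid sentences of $L(Q_2)$ is not definable without
parameters in $(H(\omega_2),\in)$. In particular it is not recursively
enumerable, nor even definable in second order arithmetic.
\end{enumerate}
\end{corollary}

\proof
1. Add to $\sigma^*$ the sentences saying that a new constant is a
natural number different from $0,1,2,\dots$.

2. A sentence $\exists\bar R\,\psi(\bar R)$ with $\psi$ first order is
true in $H(\omega_2)$ if and only if $\sigma^*\wedge\psi(\bar R)$ is
satisfiable. Conversely, by the downward L\"owenheim--Skolem theorem for
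$L(Q_2)$, a satisfiable sentence has a model whose universe is a subset
of $\omega_2$. The existence of such a model is an existential second
order statement over $H(\omega_2)$, where $Q_2x$ is read as ``for
unboundedly many ordinals $x$''.

3. A first order $\{\in\}$-sentence $\psi$ is true in $H(\omega_2)$ if
and only if $\sigma^*\rightarrow\psi$ is valid. Apply Tarski's theorem on
the undefinability of truth.
\qed

\begin{remark}\rm
Under MM we have $2^{\aleph_0}=\aleph_2$ [5], so
$\aleph_{n-1}^{\aleph_0}=\aleph_{n-1}$ for $3\leq n<\omega$. For these
$n$, ultraproducts over $\omega$ show that $L(Q_n)$ is countably compact.
Hence $L(Q_2)$ is the only one of the logics $L(Q_n)$, $1\leq n<\omega$,
which is not countably compact.
\end{remark}

For defining the standard part alone, Martin's axiom is not needed.

\begin{corollary}\label{pairs}
Assume SCC. Then a single sentence defines the standard part in type
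$(\aleph_2,\aleph_0)$. If moreover there is no weak Kurepa tree, then a
single sentence defines it in type $(\aleph_2,\aleph_1)$.
\end{corollary}

\proof
Add to $\sigma_0$ the statement that a new function maps the ordinals
onto the universe, and that $D$ is $\omega$ (respectively $\omega_1$).
An elementary substructure of $(H(\omega_2),\in,\lhd)$ of cardinality
$\aleph_2$ which includes $\omega_2$ expands to a model of the required
type. By Theorem \ref{main}, every model of that type is well-founded.
\qed

In particular the pairs in Corollary \ref{pairs} are not
$\aleph_0$-compact under the respective hypotheses. We do not know
whether the ordinary Chang conjecture can replace SCC there.

We close with the question of [13]. The next formula, unlike the one used
there, quantifies over auxiliary relations. On the other hand it works in
all $\aleph_2$-like models. Under CH no formula does so, by the
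ultrapower argument in the introduction.

\begin{corollary}
Assume SCC and that there is no weak Kurepa tree. There is an existential
second order formula $\Psi(P)$ such that, in every $\aleph_2$-like model
$K$ of $PA$, the standard part is the unique solution of $\Psi(P)$.
\end{corollary}

\proof
Let $\Psi(P)$ say that $P$ is an initial segment, and that there are
relations $\in,\lhd$ on the universe and a function $g$ such that:
\begin{itemize}
\item $\in$ and $\lhd$ satisfy $\sigma_0$;
\item in the order of $K$, the ordinals of this structure are unbounded,
and its countable ordinals are bounded;
\item $g$ is an isomorphism from its $\omega$ onto $(P,<)$.
\end{itemize}
A subset of $K$ is unbounded if and only if it has cardinality
$\aleph_2$. So the standard part is a solution: copy onto $K$ the
elementary substructure used in Corollary \ref{pairs}. Conversely, by
Theorem \ref{main}, every solution is an initial segment of order type
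$\omega$.
\qed

\begin{center}
{\bf References.}
\end{center}

[1] J. E. Baumgartner, Applications of the proper forcing axiom, in:
Handbook of Set-Theoretic Topology, North-Holland, 1984, pp. 913--959.

[2] A. E. Caicedo and B. Veli\v ckovi\'c, The bounded proper forcing
axiom and well orderings of the reals, Mathematical Research Letters 13
(2006), pp. 393--408.

[3] C. C. Chang, A note on the two cardinal problem, Proceedings of the
American Mathematical Society 16 (1965), pp. 1148--1155.

[4] S. D. Cox, Chang's Conjecture and semiproperness of nonreasonable
posets, Monatshefte f\"ur Mathematik 187 (2018), pp. 617--633.
arXiv:1605.00296.

[5] M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated
ideals, and non-regular ultrafilters. Part I, Annals of Mathematics 127
(1988), pp. 1--47.

[6] M. Gitik, Nonsplitting subset of $P_\kappa(\kappa^+)$, Journal of
Symbolic Logic 50 (1985), pp. 881--894.

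[7] A. Kanamori, Weakly normal filters and irregular ultrafilters,
Transactions of the American Mathematical Society 220 (1976),
pp. 393--399.

[8] H. J. Keisler, Logic with the quantifier ``there exist uncountably
many'', Annals of Mathematical Logic 1 (1970), pp. 1--93.

[9] D. A. Martin and R. M. Solovay, Internal Cohen extensions, Annals of
Mathematical Logic 2 (1970), pp. 143--178.

[10] W. Mitchell, Aronszajn trees and the independence of the transfer
property, Annals of Mathematical Logic 5 (1972), pp. 21--46.

[11] J. H. Schmerl, Transfer theorems and their applications to logics,
in: Model-Theoretic Logics (J. Barwise and S. Feferman, eds.), Springer,
1985, Chapter V.

[12] S. Shelah, The pair $(\aleph_n,\aleph_0)$ may fail
$\aleph_0$-compactness, in: Logic Colloquium '01, Lecture Notes in Logic
20, 2005, pp. 402--433.

[13] S. Shelah and A. Tsuboi, Definability of initial segments, Notre
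Dame Journal of Formal Logic 43 (2002), pp. 65--73.

[14] B. Veli\v ckovi\'c, Forcing axioms and stationary sets, Advances in
Mathematics 94 (1992), pp. 256--284.

\end{document}
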